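\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W_0^{1,p}}
\newcommand{\E}{E_{\alpha,\beta}}
\newcommand{\eps}{\varepsilon}

\title{Sharp ranges of exponents for multiplicity of positive solutions
of $(p,q)$-Laplace equations with two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of
$-\Delta_pu-\Delta_qu=\alpha u^{p-1}+\beta u^{q-1}$, $1<q<p$, vanishing on the
boundary of a bounded domain in $\R^N$. For $p>2q$, Bobkov and Tanaka proved that
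solutions with $\alpha=\lambda_1(p)$ exist beyond the resonant value
$\beta=\beta_*$, and found three solutions for some $\alpha<\lambda_1(p)$. They
asked whether $\beta_*$ is always the existence threshold when $p\le2q$. We show
that this is true for balls and false in general: for each $N\ge2$, the value
$\beta_*$ is exceeded in some domain exactly when their generalized Picone
inequality fails, for instance, whenever $p\ge q+1$. The domain can be chosen to
carry arbitrarily many positive solutions. We also find all exponents for which
uniqueness holds for $\alpha<\lambda_1(p)$ in every domain. If $q\ge9/8$, the
condition is $p\le2$.
\end{abstract}

\section{Introduction and main results}

This article concerns positive solutions of the problem
\begin{equation}\label{eq:D}\tag{$D_{\alpha,\beta}$}
\left\{\begin{aligned}
-\Delta_pu-\Delta_qu&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u&&\text{in }\Omega,\\
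u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here and below $1<q<p$, the parameters $\alpha,\beta$ are real, and
$\Omega\subset\R^N$ is a bounded domain, of class $C^2$ if $N\ge2$.

Bobkov and Tanaka \cite{BT22} showed that for $p>2q$ positive solutions persist
past the point where both homogeneous parts of the equation are in resonance, and
that this produces three positive solutions. The condition $p>2q$ comes from the
behaviour of the energy near the first eigenfunction of the $p$-Laplacian. We
exhibit a second mechanism, caused by the shape of the domain. It works for more
exponents and gives any number of solutions, and we prove that the resulting
ranges of exponents are optimal.

\subsection{Several notations}

We write $\|\cdot\|_r$ for the $L^r$-norm and extend functions from $\W(\Omega)$
by zero. Solutions of \eqref{eq:D} are the critical points in $\W(\Omega)$ of
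$\E=\frac1pH_\alpha+\frac1qG_\beta$, where
\[
H_\alpha(u)=\|\nabla u\|_p^p-\alpha\|u\|_p^p,\qquad
G_\beta(u)=\|\nabla u\|_q^q-\beta\|u\|_q^q.
\]
Let $\lambda_1(r)$ be the first Dirichlet eigenvalue of the $r$-Laplacian, which
is simple, and let $\varphi_r>0$ be its eigenfunction. Set
\[
\beta_*=\frac{\|\nabla\varphi_p\|_q^q}{\|\varphi_p\|_q^q},\qquad
\beta_{ps}=\sup\{\beta:\ (D_{\lambda_1(p),\beta})\text{ has a positive solution}\}.
\]
The latter number is denoted by $\beta_{ps}(\lambda_1(p))$ in \cite{BT22}. When the
domain varies, we write $\lambda(\Omega)$ and $\beta_*(\Omega)$ for $\lambda_1(p)$
and $\beta_*$.

\begin{remark}\label{rem:reg}
The function $\varphi_p$ and all nonzero nonnegative solutions of \eqref{eq:D}
belong to $C^1(\overline\Omega)$, are positive in $\Omega$, and have nonvanishing
normal derivative on $\partial\Omega$, see \cite[Section 1.1]{BT22}. Hence the
quotient of any two of them is bounded. Moreover, $\varphi_p$ is not an
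eigenfunction of the $q$-Laplacian \cite[Proposition 13]{BT18}, so that
$\beta_*>\lambda_1(q)$.
\end{remark}

\subsection{Overview of known results}

\begin{proposition}[{\cite{BT15,BT18}, see \cite[Proposition 1.3]{BT22}}]\label{prop:known}
A positive solution of \eqref{eq:D} exists whenever $\alpha<\lambda_1(p)$ and
$\beta>\lambda_1(q)$. For $\alpha\le0$ there is only one.
\end{proposition}

Nonexistence at $\alpha=\lambda_1(p)$ was obtained from a generalized Picone
inequality, which is valid when $p$ lies in the set
\[
I(q)=\{p>1:\ (q-1)s^p+qs^{p-1}-(p-q)s+q-p+1\ge0\ \text{ for all }s\ge0\}.
\]
By \cite[Lemma 1.6]{BT20}, we have $\max\{2,q\}<\sup I(q)<q+1$.

\begin{theorem}[{\cite[Theorems 3.2 and 3.3]{BT20}}]\label{thm:known1}
One has $\beta_*\le\beta_{ps}<+\infty$. The problem $(D_{\lambda_1(p),\beta})$ has
a positive solution for $\lambda_1(q)<\beta<\beta_{ps}$, and none for
$\beta\le\lambda_1(q)$. If $p\in I(q)$, or if $\Omega$ is a ball and $p\le q+1$,
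then $\beta_{ps}=\beta_*$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.11 and 1.13]{BT22}}]\label{thm:known2}
Let $p>2q$, and let $\partial\Omega$ be connected if $N\ge2$. Then
$\beta_{ps}>\beta_*$. If $\beta\in(\beta_*,\beta_{ps}]$ and $\alpha<\lambda_1(p)$
is close enough to $\lambda_1(p)$, then \eqref{eq:D} has three positive solutions.
\end{theorem}

The connectedness of $\partial\Omega$ enters through an improved Poincar\'e
inequality, which was later proved without it in \cite{BK}, see
\cite[Remark 1.3]{BT24}. Analogues of Theorem \ref{thm:known2} are known for
indefinite nonlinearities \cite{BT23} and for general $q$-homogeneous
perturbations \cite{B26}. In the case of \eqref{eq:D}, the three-solution theorem
of \cite{B26} again requires $p>2q$. It is asked in \cite[Section 1.3]{BT22}
whether $\beta_{ps}=\beta_*$ in every domain when $p\le2q$. We know of no answer
to this question in the literature.

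\subsection{Statements of main results}

Our first theorem gives a negative answer.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $p\notin I(q)$, and $k\in\mathbb N$. Then there is a smooth bounded
domain $\Omega\subset\R^N$ such that $\beta_{ps}>\beta_*$, and \eqref{eq:D} has at
least $k$ positive solutions for all $(\alpha,\beta)$ in a nonempty open subset of
$(0,\lambda_1(p))\times(\beta_*,\beta_{ps})$.
\end{theorem}

The theorem covers all $p\ge q+1$. The need to choose the domain is genuine, as the
next result shows.

\begin{theorem}\label{thm:ball}
Let $\Omega$ be a ball in $\R^N$, $N\ge1$, and let $p\le2q$. Then
$(D_{\lambda_1(p),\beta})$ has a positive solution if and only if
$\lambda_1(q)<\beta<\beta_*$. In particular, $\beta_{ps}=\beta_*$.
\end{theorem}

Together with Theorems \ref{thm:known1} and \ref{thm:known2}, these results
classify all pairs of exponents.

\begin{corollary}
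Fix $N\ge2$.
\begin{enumerate}
\item The equality $\beta_{ps}=\beta_*$ holds in every domain if and only if
$p\in I(q)$.
\item The inequality $\beta_{ps}>\beta_*$ holds in every domain with connected
boundary if and only if $p>2q$.
\item If $p\le2q$ and $p\notin I(q)$, then both possibilities occur.
\end{enumerate}
\end{corollary}

If $\beta$ is not required to exceed $\beta_*$, multiplicity occurs for still more
exponents. Define
\[
U(q)=\bigl\{p>q:\ (p-q)(|s|^{p-2}s-1)^2\le(p-1)|s|^{p-2}(|s|^p-ps+p-1)
\ \text{ for all }s\in\R\setminus\{0\}\bigr\}.
\]

\begin{theorem}\label{thm:uniq}
Let $N\ge1$, $p\in U(q)$, $\alpha\le\lambda_1(p)$, and $\beta\in\R$. Then
\eqref{eq:D} has at most one positive solution.
\end{theorem}

\begin{theorem}\label{thm:many}
Let $N\ge2$, $p\notin U(q)$, and $k\in\mathbb N$. Then there is a smooth bounded
domain $\Omega\subset\R^N$ such that \eqref{eq:D} has at least $k$ positive
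solutions for all $(\alpha,\beta)$ in a nonempty open subset of
$(0,\lambda_1(p))\times\R$.
\end{theorem}

By Lemma \ref{lem:U} below, Theorem \ref{thm:many} applies to every $p>2$, however
close $q$ is to $p$. Theorem \ref{thm:uniq} applies if $p=2$, and also if
$9/8\le q<p\le2$.

\begin{remark}
The basic example is a planar disc or annulus from which two nearby rings of small
holes are removed. All our examples have disconnected boundary. We do not know
whether Theorem \ref{thm:ball} extends to convex domains.
\end{remark}

Section \ref{sec:aux1} collects pointwise inequalities, and Section \ref{sec:ball}
contains the proofs of Theorems \ref{thm:ball} and \ref{thm:uniq}. In Section
\ref{sec:aux2} we study a model function of two variables, which is obtained as a
limit of energy functionals in Section \ref{sec:holes}. Theorems \ref{thm:main} and
\ref{thm:many} follow in Section \ref{sec:mult}. Appendix \ref{sec:app} compares
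the values of $\beta_*$ for radial domains.

\section{Auxiliary results I. The Picone density}\label{sec:aux1}

For vectors or real numbers $\xi,\zeta$, put
\[
D(\xi,\zeta)=|\xi|^p-p|\zeta|^{p-2}\zeta\cdot\xi+(p-1)|\zeta|^p\ge0.
\]
Taylor's formula and Young's inequality give the standard bounds
\begin{equation}\label{eq:Dbounds}
D(\xi,\zeta)\ge c\,(|\xi-\zeta|+|\zeta|)^{p-2}|\xi-\zeta|^2,\qquad
|\xi|^p\le2D(\xi,\zeta)+C|\zeta|^p.
\end{equation}
We use the Picone identity \cite{AH} in the form
\begin{equation}\label{eq:picone}
H_{\lambda_1(p)}(u)=\int_\Omega
D\Bigl(\nabla u,\,u\frac{\nabla\varphi_p}{\varphi_p}\Bigr)dx,
\qquad 0\le u\in\W(\Omega).
\end{equation}
For $u\in C_0^\infty(\Omega)$ it follows by testing the equation for $\varphi_p$
with $u^p/\varphi_p^{p-1}$. The general case follows by density and Hardy's
inequality. For $s\in\R$ we also set
\[
A(s)=|s|^{p-2}s,\qquad F(s)=D(s,1)-q(A(s)-1)(s-1).
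\]
The expression in the definition of $I(q)$ equals $-F(-s)$. Therefore,
\begin{equation}\label{eq:IF}
p\notin I(q)\iff F(s)>0\ \text{ for some }s\le0.
\end{equation}

\begin{lemma}\label{lem:U}
If $p\in U(q)$, then $p\le2$. Conversely, if $p\le2$ and $(p-1)(2-p)\le2(q-1)$,
then $p\in U(q)$.
\end{lemma}

\begin{proof}
For $p>2$ the inequality defining $U(q)$ fails as $s\to0$. Let $p\le2$ and
$A=A(s)$. The weighted arithmetic--geometric mean inequality gives
$(p-1)|s|^{p-2}+(2-p)|A|\ge1$. Hence
\[
(p-1)|s|^{p-2}D(s,1)-(p-q)(A-1)^2\ge(q-1)(A-1)^2-(p-1)(2-p)(|A|-A).
\]
It remains to note that $(A-1)^2\ge2(|A|-A)$.
\end{proof}

\begin{lemma}\label{lem:convex}
If $p\in U(q)$, then $D(\cdot,\zeta)^{q/p}$ is convex on $\R^N$ for every
$\zeta\in\R^N$.
\end{lemma}

\begin{proof}
The case $\zeta=0$ is clear, so we may assume that $|\zeta|=1$. We may also assume
that $N\ge2$. By continuity, it suffices to prove convexity on segments avoiding
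$0$ and $\zeta$. At $\xi\ne0,\zeta$, the Hessian of $D^{q/p}$ is nonnegative
provided
\[
(1-q/p)\langle(D'')^{-1}D',D'\rangle\le D.
\]
Let $s=|\xi|$ and $z=\xi\cdot\zeta/s\in[-1,1]$. The matrix $D''$ has the eigenvalue
$p(p-1)s^{p-2}$ in the direction of $\xi$, and $ps^{p-2}$ in the orthogonal
directions. Thus the condition reads
\[
(p-q)\Bigl(\frac{(s^{p-1}-z)^2}{p-1}+1-z^2\Bigr)\le s^{p-2}(s^p-psz+p-1).
\]
For $z=\pm1$ this holds by the definition of $U(q)$. Since $p\le2$, the left-hand
side is convex in $z$, while the right-hand side is affine. Hence it holds for all
$z\in[-1,1]$.
\end{proof}

\section{Balls and uniqueness. The proofs of Theorems \ref{thm:ball} and
\ref{thm:uniq}}\label{sec:ball}

\subsection{Proof of Theorem \ref{thm:ball}}

Let $\Omega=B_R(0)$ and $\lambda=\lambda_1(p)$. In view of Theorem
\ref{thm:known1}, we only have to exclude a positive solution $w$ for
$\beta\ge\beta_*$. Suppose that it exists. We use the multipliers of \cite{BT20},
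but integrate over concentric balls and exploit the sign of the boundary term.

\emph{Step 1. A radial solution.} The function $w$ is a supersolution of
$(D_{0,\beta})$ and $\beta>\lambda_1(q)$. By \cite[Lemma 5.1]{BT22}, that problem
then has a positive solution $u_0\le w$. It is radial by Proposition
\ref{prop:known}. Define $u_{j+1}\in\W(\Omega)$ by
\[
-\Delta_pu_{j+1}-\Delta_qu_{j+1}=\lambda u_j^{p-1}+\beta u_j^{q-1}.
\]
These functions are radial, and $u_0\le u_1\le\dots\le w$ by weak comparison. Their
limit $u$ is a radial positive solution of $(D_{\lambda,\beta})$.

\emph{Step 2. An identity.} Write $\varphi=\varphi_p$, $a=-u'/u$, and
$b=-\varphi'/\varphi$. The functions $a,b$ are positive and smooth on $(0,R)$, and
vanish at $r=0$. Put
\[
J(r)=r^{N-1}\varphi^q\bigl(u^{p-q}(a^{p-1}-b^{p-1})+a^{q-1}\bigr).
\]
Then $J(0)=0$, and $J(r)\to0$ as $r\to R$ by Remark \ref{rem:reg}. Writing
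\[
J=\frac{\varphi^q}{u^{q-1}}\,r^{N-1}\bigl(|u'|^{p-1}+|u'|^{q-1}\bigr)
-\frac{u^{p-q}}{\varphi^{p-q-1}}\,r^{N-1}|\varphi'|^{p-1}
\]
and using the equations for $u$ and $\varphi$, we get
\begin{equation}\label{eq:J}
J'=r^{N-1}\varphi^q(\beta-b^q+Y),\qquad
Y=b^q-qa^{q-1}b+(q-1)a^q-u^{p-q}b^pF(a/b).
\end{equation}

\emph{Step 3. If $J(r)\ge0$ and $a(r)\ne b(r)$, then $Y(r)>0$.} The sum of the first
three terms of $Y$ is positive by Young's inequality, so we may assume that
$F(a/b)>0$. We have $F(1)=F'(1)=0$ and, since $p\le2q$,
\[
F''(s)=(p-1)s^{p-3}\bigl(q(p-2)-p(q-1)s\bigr)\le0\quad\text{for }s\ge1.
\]
Thus $F\le0$ on $[1,\infty)$, and so $t=b/a>1$. The assumption $J\ge0$ means that
$u^{p-q}\le a^{q-p}/(t^{p-1}-1)$. Since
$t^pF(1/t)=1-pt^{p-1}+(p-1)t^p-q(t^{p-1}-1)(t-1)$, we obtain
\[
Y\ge a^q\Bigl(t^q-\frac{t^{p-1}}{m(t)}\Bigr),\qquad
m(t)=\frac{t^{p-1}-1}{(p-1)(t-1)}.
\]
If $p\le2$, then $m(t)\ge t^{p-2}>t^{p-1-q}$. If $p>2$, the inequality
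$\sinh((p-1)y)>(p-1)\sinh y$ with $t=e^{2y}$ gives
$m(t)>t^{(p-2)/2}\ge t^{p-1-q}$. In both cases $Y>0$.

\emph{Step 4. Conclusion.} The function $B=b^{p-1}$ satisfies
\begin{equation}\label{eq:riccati}
B'=\lambda+(p-1)B^{p/(p-1)}-(N-1)B/r.
\end{equation}
If $N=1$, then $B'>0$. If $N\ge2$, then $B''=(N-1)B/r^2>0$ at any zero of $B'$.
Since $B(0)=0<B(r)$, we again get $B'>0$. Consequently, the derivative of
\[
J_0(r)=\int_0^rz^{N-1}\varphi^q(\beta-b^q)\,dz
\]
changes sign once, from plus to minus. As $\beta\ge\beta_*$, we have $J_0(R)\ge0$,
and hence $J_0>0$ on $(0,R)$.

Since $\beta-b^q+Y\to\beta>0$ as $r\to0$, the function $J$ is positive for small
$r>0$. Let $r_0\in(0,R]$ be its first positive zero. By \eqref{eq:J},
\[
0=J_0(r_0)+\int_0^{r_0}r^{N-1}\varphi^qY\,dr.
\]
Both terms are nonnegative by Step 3. Thus $r_0=R$ and $a\equiv b$, that is, $u$ is
a multiple of $\varphi_p$. Then $\varphi_p$ is an eigenfunction of the
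$q$-Laplacian, contrary to Remark \ref{rem:reg}.\qed

\subsection{Proof of Theorem \ref{thm:uniq}}

We follow the hidden convexity method, see \cite{BF,BFMST}. The additional point is
that Lemma \ref{lem:convex} allows us to apply it to the whole of
$H_{\lambda_1(p)}$.

Let $u_0,u_1$ be positive solutions, $\rho_t=(1-t)u_0^q+tu_1^q$, and
$u_t=\rho_t^{1/q}$ for $t\in[0,1]$. If $f$ is convex, then so is
$(\rho,\xi)\mapsto\rho f(\xi/\rho)$ for $\rho>0$. With
$b=\nabla\varphi_p/\varphi_p$, it follows that
\[
D(\nabla u_t,u_tb)=\Bigl[\rho_t\,D\Bigl(\frac{\nabla\rho_t}{q\rho_t},b\Bigr)^{q/p}\Bigr]^{p/q}
\quad\text{and}\quad
|\nabla u_t|^q=\rho_t\Bigl|\frac{\nabla\rho_t}{q\rho_t}\Bigr|^q
\]
are convex in $t$. By \eqref{eq:picone}, each of the four terms in
\[
\E(u_t)=\frac1pH_{\lambda_1(p)}(u_t)
+\frac{\lambda_1(p)-\alpha}{p}\int_\Omega\rho_t^{p/q}dx
+\frac1q\|\nabla u_t\|_q^q-\frac\beta q\int_\Omega\rho_t\,dx
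\]
is convex in $t$. Since $u_0/u_1$ and $u_1/u_0$ are bounded, $t\mapsto u_t$ is a
$C^1$-path in $\W(\Omega)$. So the derivative of $\E(u_t)$ vanishes at $t=0$ and
$t=1$. Hence $\E(u_t)$ is constant and $\|\nabla u_t\|_q^q$ is affine. Strict
convexity of $|\cdot|^q$ yields $\nabla\rho_0/\rho_0=\nabla\rho_1/\rho_1$, that is,
$u_1=cu_0$. If $c\ne1$, the equations for $u_0$ and $cu_0$ show that $u_0$ is a
positive eigenfunction of both the $p$- and $q$-Laplacians, which is
impossible.\qed

\section{Auxiliary results II. Wells and a model function}\label{sec:aux2}

Let $X$ be the metric space of nonnegative functions in $L^q(\R^2)$. A
\emph{well} of a functional $\mathcal E:X\to(-\infty,+\infty]$ is a bounded open
subset $\mathcal U$ of $X$ such that
\[
0\notin\mathcal U\quad\text{and}\quad
\inf_{\mathcal U}\mathcal E<\inf_{\partial\mathcal U}\mathcal E.
\]
We write $\mathcal E_n\to\mathcal E$ if the following two conditions hold.
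\begin{enumerate}[label={\rm(\alph*)}]
\item If $c\in\R$, $\{u_n\}$ is bounded in $X$, and $\mathcal E_n(u_n)\le c$ for
all $n$ from an infinite set, then a subsequence of these $u_n$ converges to some
$u$ with $\mathcal E(u)\le c$.
\item If $\mathcal E(u)<+\infty$, then there are $u_n\to u$ with
$\mathcal E_n(u_n)\to\mathcal E(u)$.
\end{enumerate}
The next lemma is a form of the principle of Kohn and Sternberg \cite{KS}. A related
stability argument is used in \cite{BT23}.

\begin{lemma}\label{lem:stable}
If $\mathcal E_n\to\mathcal E$, then each well $\mathcal U$ of $\mathcal E$ is a
well of $\mathcal E_n$ for all large $n$.
\end{lemma}

\begin{proof}
Take $c$ strictly between $\inf_{\mathcal U}\mathcal E$ and
$\inf_{\partial\mathcal U}\mathcal E$. For large $n$, we have
$\inf_{\mathcal U}\mathcal E_n<c$ by (b), and
$\inf_{\partial\mathcal U}\mathcal E_n\ge c$ by (a), since $\partial\mathcal U$ is
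closed and bounded.
\end{proof}

Let $\omega$ be a smooth open subset of a disc $B\subset\R^2$, and let
$\mu\in C(\overline B)$ be positive. We denote by $\E^{\omega,\mu}$ the energy on
$\W(\omega)$ with $dx$ replaced by $\mu\,dx$, and we omit $\mu$ when $\mu=1$. As a
functional on $X$, it is set equal to $+\infty$ outside $\W(\omega)$.

\begin{lemma}\label{lem:wells}
\begin{enumerate}
\item Each well of $\E^{\omega,\mu}$ contains a critical point of this functional
on $\W(\omega)$.
\item If $\omega\subset\omega_n\subset B$, $|\omega_n\setminus\omega|\to0$,
$\mu_n\to\mu$ uniformly, and $(\alpha_n,\beta_n)\to(\alpha,\beta)$, then
$E^{\omega_n,\mu_n}_{\alpha_n,\beta_n}\to\E^{\omega,\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $\tau>0$ we have $\|u\|_p\le\tau\|\nabla u\|_p+C_\tau\|u\|_q$ on $\W(B)$.
Hence bounded sequences in $X$ with energies bounded from above are bounded in
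$\W(B)$. In (i), the minimum over the closure of the well is therefore attained,
necessarily inside the well. The map $u\mapsto|u|$ preserves the energy and is
continuous in $L^q$, so this point is a local minimum in $\W(\omega)$. In (ii),
weak limits vanish a.e.\ outside the smooth set $\omega$ and thus belong to
$\W(\omega)$. Now (a) follows from weak lower semicontinuity, and (b) holds with
$u_n=u$.
\end{proof}

Given $a_\pm,g_\pm>0$, define for $y=(y_-,y_+)\in[0,\infty)^2$
\begin{align*}
h(y)&=|a_+y_+-a_-y_-|^p-A(a_+-a_-)\,(a_+y_+^p-a_-y_-^p),\\
P(y)&=\frac1p\,h(y)+\frac1q\,(g_-y_-^q-g_+y_+^q).
\end{align*}
By a well of $P$ we mean an open set $V\Subset(0,\infty)^2$ with
$\inf_VP<\min_{\partial V}P$.

\begin{lemma}\label{lem:model}
Consider the following properties:
\begin{center}
{\rm(A)} $g_-<g_+$ and $P$ has a well;\qquad {\rm(B)} $P$ has two disjoint wells.
\end{center}
If $p\notin I(q)$, then {\rm(A)} holds for some $a_\pm,g_\pm>0$. If $p\notin U(q)$,
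then {\rm(A)} or {\rm(B)} holds for some $a_\pm,g_\pm>0$.
\end{lemma}

\begin{proof}
For $\gamma\in\{-1,1\}$, $\sigma\in\R$, and large $M$, take
\[
a_-=g_+=M,\qquad a_+=M+\gamma,\qquad g_-=M-\sigma.
\]
Introduce coordinates $(z,s)\in(0,\infty)\times\R$ by $y_-=z$ and
$y_+=z(1+\gamma(s-1)/M)$. As $M\to\infty$, the function $P$ converges, locally
uniformly in $(z,s)$, to
\[
P_\infty(z,s)=\frac{z^p}{p}D(s,1)-z^q\Bigl(\gamma(s-1)+\frac\sigma q\Bigr).
\]
It is thus enough to find one well of $P_\infty$ with $\sigma>0$, or two disjoint
wells, compactly contained in $(0,\infty)\times\R$.

For fixed $z$, the function $P_\infty(z,\cdot)$ is strictly convex and coercive. Its
minimum point $s(z)$ is given by $A(s(z))=1+\gamma z^{q-p}$. As $z$ grows,
$\gamma(s(z)-1)$ decreases from $+\infty$ to $0$. Moreover,
\[
\frac{d}{dz}\min_sP_\infty(z,s)=z^{q-1}(\Sigma(z)-\sigma),\qquad
\Sigma(z)=z^{p-q}F(s(z))=\gamma K(s(z)),
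\]
where $K(s)=D(s,1)/(A(s)-1)-q(s-1)$. Consequently, if $z_1<z_2$ and
$\Sigma(z_1)<\sigma<\Sigma(z_2)$, then $(z_1,z_2)\times(-S,S)$ is a well for large
$S$. We have $K(s)\sim(1-q)s$ as $|s|\to\infty$, and $K(s)\to0$ as $s\to1$. Hence
\begin{equation}\label{eq:Sigma}
\Sigma(0+)=-\infty,\qquad\Sigma(+\infty)=0.
\end{equation}

Let $p\notin I(q)$ and take $\gamma=-1$. By \eqref{eq:IF}, $\Sigma(z_2)>0$ for some
$z_2$. In view of \eqref{eq:Sigma}, any $\sigma\in(0,\Sigma(z_2))$ gives (A).

Let $p\notin U(q)$. Then there is $s_0\ne0,1$ at which
\[
K'(s)=p-q-\frac{(p-1)|s|^{p-2}D(s,1)}{(A(s)-1)^2}
\]
is positive. For $\gamma=\operatorname{sign}(s_0-1)$, the function $\Sigma$ strictly
decreases on some interval. Choose $z_2<z_3$ and $\sigma\ne0$ with
$\Sigma(z_2)>\sigma>\Sigma(z_3)$. By \eqref{eq:Sigma}, there is a well in
$\{z<z_2\}$. If $\sigma>0$, we get (A). If $\sigma<0$, there is another well in
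$\{z>z_3\}$, and we get (B).
\end{proof}

\section{Two rings of holes. Realization of the model}\label{sec:holes}

The aim of this section is the following statement, valid for all $1<q<p$.

\begin{proposition}\label{prop:real}
Let $a_\pm,g_\pm>0$ and assume that $P$ has $k$ disjoint wells. Then there are a
smooth bounded domain $\omega\subset\R^2$ and $\beta>0$ such that
$E^\omega_{\lambda(\omega),\beta}$ has $k$ disjoint wells. If $g_-<g_+$, then in
addition $\beta>\beta_*(\omega)$.
\end{proposition}

We write $x=re^{i\theta}$, $\mathbf e=x/r$, and $\omega^+_\rho=\{1<r<\rho\}$. Lemma
\ref{lem:chambers} provides a disc or annulus $\omega^-$ of outer radius $1$ and a
number $R>1$ such that
\begin{equation}\label{eq:chambers}
\lambda(\omega^-)=\lambda(\omega^+_R),\qquad\beta_*(\omega^-)>\beta_*(\omega^+_R).
\end{equation}
For large $n$, put $\eps=1/n$, $\ell=1/\sqrt n$, $t=(r-1)/\ell$, and
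\[
\Omega_{n,\rho}=\bigl(\omega^-\cup\{1\le r<\rho\}\bigr)\setminus
\bigcup_{\pm}\bigcup_{j=1}^n\overline{B_\eps\bigl((1\pm\ell)e^{2\pi ij/n}\bigr)}.
\]
We call $\omega^-$ and $\omega_\rho^+$ the chambers. The rings of holes almost
separate them, and $h$ will be the rescaled energy of the thin annulus between the
rings. We need the functions
\[
\delta(r)=\eps+\bigl||r-1|-\ell\bigr|,\qquad
\eta(r)=\begin{cases}\delta(r)&\text{if }|r-1|\ge\ell,\\
\eps&\text{if }|r-1|\le\ell.\end{cases}
\]
Constants $c,C>0$ below do not depend on $n$.

\subsection{The first eigenfunction}

\begin{lemma}\label{lem:ground}
Let $\rho_n\to\rho>1$, where $n$ runs through an infinite set. Let $\psi_n>0$ be the
first eigenfunction of the $p$-Laplacian in $\Omega_n=\Omega_{n,\rho_n}$ with
$\|\psi_n\|_p=1$, and let $d_n=\operatorname{dist}(\cdot,\R^2\setminus\Omega_n)$.
Then the following holds along a subsequence.
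\begin{enumerate}
\item $\psi_n\to\psi^-+\psi^+$ in $W^{1,p}(\R^2)$ and locally uniformly in the
chambers. Each of $\psi^-\in\W(\omega^-)$ and $\psi^+\in\W(\omega_\rho^+)$ is either
zero or a positive first eigenfunction of its chamber, with eigenvalue
$\Lambda=\min\{\lambda(\omega^-),\lambda(\omega^+_\rho)\}$.
\item There is an affine function $\phi\ge0$ on $[-1,1]$ such that, uniformly on
$\{|t|\le t_0\}$ for each $t_0<1$,
\begin{equation}\label{eq:neck}
\eps^{-1}\psi_n-\phi(t)\to0,\qquad\ell\eps^{-1}\nabla\psi_n-\phi'\,\mathbf e\to0.
\end{equation}
\item For each sign, $\phi(\pm1)>0$ if and only if $\psi^\pm\ne0$.
\item Fix circles $\{r=r_-\}\subset\omega^-$ and $\{r=r_+\}\subset\omega^+_\rho$.
If both $\psi^\pm$ are nonzero, then
\begin{equation}\label{eq:Z}
\psi_n\ge c\,\eta,\quad|\nabla\psi_n|\le C\psi_n/\delta
\quad\text{on }Z_n=\{r_-\le r\le r_+,\ d_n\ge\eps\}.
\end{equation}
\end{enumerate}
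\end{lemma}

\begin{proof}
\emph{Step 1. Estimates near the holes.} Let $\lambda_n=\lambda(\Omega_n)$. Any
compact subset of a chamber lies in $\Omega_n$ for large $n$, so
$\limsup\lambda_n\le\Lambda$. After scaling, the Harnack inequality \cite{Tr} and
the interior $C^{1,\gamma}$-estimate \cite{To} give, for $x\in\Omega_n$,
\begin{equation}\label{eq:harnack}
\sup_{B_{d_n(x)/2}(x)}\psi_n\le C\inf_{B_{d_n(x)/2}(x)}\psi_n,\qquad
|\nabla\psi_n(x)|\le C\frac{\psi_n(x)}{d_n(x)}.
\end{equation}
Set
\[
L_n^\pm=\{|r-(1\pm\ell)|\le3\eps\},\qquad S_n^\pm=L_n^\pm\cap\{d_n\ge\eps\},
\qquad m_n^\pm=\min_{S_n^\pm}\psi_n.
\]
The set $S_n^\pm$ contains the two circles $|r-(1\pm\ell)|=2\eps$. By simplicity,
$\psi_n$ is invariant under rotations by multiples of $2\pi/n$. Up to such a
rotation, any two points of $S_n^\pm$ are joined in $S_n^\pm$ by a path of length
at most $C\eps$. Hence
\begin{equation}\label{eq:S}
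m_n^\pm\le\psi_n\le Cm_n^\pm\quad\text{on }S_n^\pm.
\end{equation}
Fix a sign and write $m=m_n^\pm$. On each ray from the origin which meets a hole of
the corresponding ring, $\min\{\psi_n,m\}$ passes from $0$ to $m$ within $L_n^\pm$.
The angles of these rays form a set of measure at least $1$. By H\"older's
inequality,
\[
\int_{L_n^\pm}|\nabla\min\{\psi_n,m\}|^p\,dx\ge c\,m^p\eps^{1-p}.
\]
Let $\chi$ be a Lipschitz function with $0\le\chi\le1$ and $\chi=1$ on $L_n^\pm$.
Testing the equation for $\psi_n$ with $\chi\min\{\psi_n,m\}$ and dividing by $m$,
we obtain
\begin{equation}\label{eq:flux}
(m_n^\pm/\eps)^{p-1}\le C\int\chi\psi_n^{p-1}dx
+C\int|\nabla\psi_n|^{p-1}|\nabla\chi|\,dx.
\end{equation}
The choice $\chi\equiv1$ gives $m_n^\pm\le C\eps$. We may assume that
$m_n^\pm/\eps\to m^\pm$.

\emph{Step 2. Between the rings.} Let $\mathcal N_n=\{|r-1|<\ell-2\eps\}$ and
$M_n=\sup_{\mathcal N_n}\psi_n$. The solution $f_n\in\W(\mathcal N_n)$ of
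$-\Delta_pf_n=1$ tends to zero uniformly. By comparison,
$\psi_n\le C\eps+\lambda_n^{1/(p-1)}M_nf_n$ in $\mathcal N_n$, whence $M_n\le C\eps$.

The functions $z\mapsto\psi_n(1+\ell z)/\eps$, $z=z_1+iz_2$, are therefore locally
uniformly bounded in the strip $|z_1|<1$. They solve the eigenvalue equation with
eigenvalue $\ell^p\lambda_n\to0$. So a subsequence converges in $C^1_{\rm loc}$ to a
$p$-harmonic function. Since $\eps/\ell\to0$, the rotation invariance makes the
limit independent of $z_2$. Hence it is an affine function $\phi(z_1)$. Using the
invariance once more, we get (ii).

In $\mathcal N_n$, the function $\psi_n$ lies above the radial $p$-harmonic function
with boundary values $m_n^\pm$. It lies below the radial solution of
$-\Delta_pf=C\eps^{p-1}$ with boundary values $Cm_n^\pm$. After division by $\eps$,
both barriers satisfy $((1+\ell t)|f_t|^{p-2}f_t)_t=O(\ell^p)$, and so they converge
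uniformly to affine functions of $t$. Thus
\begin{equation}\label{eq:ends}
m^\pm\le\phi(\pm1)\le Cm^\pm.
\end{equation}

\emph{Step 3. The chambers.} Let $\psi$ be a weak limit of $\psi_n$ in
$W^{1,p}(\R^2)$. It vanishes a.e.\ outside the chambers, and its trace on $\{r=1\}$
is zero because $M_n\to0$. Thus $\psi=\psi^-+\psi^+$ with $\psi^\pm$ in the spaces
indicated in (i), and $\|\psi\|_p=1$. Consequently,
\[
\Lambda\le\|\nabla\psi\|_p^p\le\liminf\lambda_n\le\limsup\lambda_n\le\Lambda.
\]
So the convergence is strong, and each nonzero $\psi^\pm$ has Rayleigh quotient
$\Lambda$. Together with \eqref{eq:harnack}, this proves (i).

\emph{Step 4. The proof of {\rm(iii)} and {\rm(iv)}.} We treat the sign minus, the
other one being the same. Suppose that $\psi^-=0$. In \eqref{eq:flux}, take $\chi$
equal to $1$ for $t\le-1/2$, equal to $0$ for $t\ge1/2$, and affine in $t$ in
between. The first integral tends to zero by (i), and the second one is
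$O((\eps/\ell)^{p-1})$ by (ii). Hence $m^-=0$, and $\phi(-1)=0$ by \eqref{eq:ends}.

Suppose that $\psi^-\ne0$. Then $\psi_n\ge c$ on $\{r=r_-\}$, and comparison with a
radial $p$-harmonic function gives
\begin{equation}\label{eq:hopf}
\psi_n\ge c\,(1-\ell-\eps-r)\quad\text{for }r_-\le r\le1-\ell-\eps.
\end{equation}
Taking $r=1-\ell-2\eps$ and using \eqref{eq:S}, we get $m^->0$, so that
$\phi(-1)>0$.

The first bound in \eqref{eq:Z} follows from \eqref{eq:hopf}, its analogue for the
sign plus, \eqref{eq:S}, and the minimum principle in $\mathcal N_n$. The second one
follows from \eqref{eq:harnack}, as $d_n\ge c\delta$ on $Z_n$.
\end{proof}

We now adjust the outer radius in order to prescribe the ratio $\phi(1)/\phi(-1)$.

\begin{lemma}\label{lem:tune}
For any $a_\pm>0$ there is a sequence as in Lemma \ref{lem:ground} for which
$\rho=R$, both $\psi^\pm$ are nonzero, and $\phi(\pm1)=\nu a_\pm$ with some $\nu>0$.
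\end{lemma}

\begin{proof}
Let $Q_n(\rho)$ be the value of the first eigenfunction of $\Omega_{n,\rho}$ at the
point $1+\ell/2$, divided by its value at $1-\ell/2$. Since the eigenvalue is
simple, $Q_n$ is continuous. In Lemma \ref{lem:ground} we have $\phi\not\equiv0$ by
(i) and (iii), and
\[
Q_n(\rho_n)\to\frac{\phi(-1)+3\phi(1)}{3\phi(-1)+\phi(1)}.
\]
Fix $1<\rho'<R<\rho''$. By \eqref{eq:chambers} and strict domain monotonicity,
$\psi^+=0$ if $\rho=\rho'$, and $\psi^-=0$ if $\rho=\rho''$. Hence
$Q_n(\rho')\to1/3$ and $Q_n(\rho'')\to3$. For large $n$, choose
$\rho_n\in(\rho',\rho'')$ with $Q_n(\rho_n)=(a_-+3a_+)/(3a_-+a_+)$, and apply Lemma
\ref{lem:ground} to a convergent subsequence. Then $\phi(\pm1)=\nu a_\pm$ with
$\nu>0$. By (iii), both $\psi^\pm$ are nonzero. By (i), the chambers have the same
first eigenvalue, so $\rho=R$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:real}}

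Take the sequence from Lemma \ref{lem:tune}. Since
$G_\beta(\psi^-)=(\beta_*(\omega^-)-\beta)\|\psi^-\|_q^q$, and likewise for
$\psi^+$, \eqref{eq:chambers} allows us to choose
$\beta\in(\beta_*(\omega_R^+),\beta_*(\omega^-))$ and $\kappa>0$ such that
\[
G_\beta(\psi^-)=\kappa g_-,\qquad G_\beta(\psi^+)=-\kappa g_+.
\]
Put $\kappa_n=2\pi(\nu\eps)^p(2\ell)^{1-p}$, so that $\kappa_n\to0$, and define on $X$
\[
\mathcal E_n(u)=\frac{H_{\lambda_n}(u)}{p\kappa_n}+\frac{G_\beta(u)}{q\kappa}
\ \text{ if }u\in\W(\Omega_n),\qquad
\mathcal E(u)=P(y)\ \text{ if }u=y_-\psi^-+y_+\psi^+.
\]
Both functionals equal $+\infty$ elsewhere. We claim that
$\mathcal E_n\to\mathcal E$. Choose $t_n\to1$ so slowly that $(1-t_n)\ell\ge3\eps$
and \eqref{eq:neck} holds uniformly on $\{|t|\le t_n\}$.

In Steps 1--3 we verify (a). Let $\{u_n\}$ be bounded in $X$, with
$\mathcal E_n(u_n)$ bounded from above. As $H_{\lambda_n}\ge0$, we have
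$\|\nabla u_n\|_q\le C$ and $H_{\lambda_n}(u_n)\le C\kappa_n$. Along a subsequence,
$u_n\to u$ in $X$ and $G_\beta(u)\le\liminf G_\beta(u_n)$.

\emph{Step 1. The form of the limit.} Put
\[
v_n=u_n/\psi_n,\qquad w_n=\log(1+v_n),\qquad D_n=D(\nabla u_n,v_n\nabla\psi_n).
\]
By \eqref{eq:picone}, $\int_{\Omega_n}D_n\,dx\le C\kappa_n$. By \eqref{eq:Dbounds},
\[
D_n\ge c\,(\psi_n|\nabla v_n|+v_n|\nabla\psi_n|)^{p-2}\psi_n^2|\nabla v_n|^2.
\]
If $p\ge2$ or $\psi_n|\nabla v_n|\ge v_n|\nabla\psi_n|$, this gives
$|\nabla v_n|\le CD_n^{1/p}/\psi_n$. In the remaining case, \eqref{eq:Z} yields
$|\nabla v_n|^2\le Cv_n^{2-p}D_n\psi_n^{-p}\delta^{p-2}$ on $Z_n$, and
$v_n^{2-p}\le(1+v_n)^2$. Thus, in all cases,
\begin{equation}\label{eq:gradw}
|\nabla w_n|\le CD_n^{1/p}\eta^{-1}+CD_n^{1/2}(\eta^{-p}\delta^{p-2})^{1/2}
\quad\text{on }Z_n.
\end{equation}
On a compact subset of a chamber, the same argument gives
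$|\nabla w_n|\le C(D_n^{1/p}+D_n^{1/2})$. Hence $w_n$ converges in
$W^{1,1}_{\rm loc}$ to a constant in each chamber. It follows that
$u=y_-\psi^-+y_+\psi^+$ for some $y_\pm\ge0$, and that
\begin{equation}\label{eq:trace0}
w_n\to\log(1+y_\pm)\quad\text{in }L^1(\{r=r_\pm\}).
\end{equation}

\emph{Step 2. The quotient $v_n$ does not jump across the rings.} Let
$Z_n'=Z_n\cap\{|t|\ge t_n\}$ and $p'=p/(p-1)$. Integrating in $r$ and using
$\eps\le(1-t_n)\ell$, we find
\[
\int_{Z_n'}\eta^{-p'}dx\le C\eps^{-p'}(1-t_n)\ell,\qquad
\int_{Z_n'}\eta^{-p}\delta^{p-2}dx\le C\eps^{-p}\bigl((1-t_n)\ell\bigr)^{p-1}.
\]
Since $\int D_n\,dx\le C\eps^p\ell^{1-p}$, \eqref{eq:gradw} and H\"older's
inequality give
\begin{equation}\label{eq:BV}
\int_{Z_n'}|\nabla w_n|\,dx\le C(1-t_n)^{1/p'}+C(1-t_n)^{(p-1)/2}\to0.
\end{equation}
We integrate along rays which are bent so as to pass between the holes. Let
$\chi(r)$ equal $1/3$ where $\delta(r)\le3\eps$, equal $1$ where
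$\delta(r)\ge4\eps$, and be affine in between. For $\theta_j=(2j+1)\pi/n$ and
$|\theta-\theta_j|<\pi/n$, set
\[
\Gamma(r,\theta)=r\exp\bigl(i\theta_j+i\chi(r)(\theta-\theta_j)\bigr),
\qquad r_-\le r\le r_+.
\]
This map is injective, its Jacobian is at least $r/3$, and
$|\partial_r\Gamma|\le C$. Where $\chi=1/3$, the angular distance from $\Gamma$ to
the centres of the holes is at least $2\pi\eps/3$. As $2\pi/3>2$, the image of
$\Gamma$ lies in $Z_n$ for large $n$. Also, $\Gamma(r,\theta)=re^{i\theta}$ for
$r=r_\pm$ and for $r=1\pm t_n\ell$. Therefore,
\[
\int_0^{2\pi}\bigl|w_n((1\pm t_n\ell)e^{i\theta})-w_n(r_\pm e^{i\theta})\bigr|\,d\theta
\le C\int_{Z_n'}|\nabla w_n|\,dx.
\]
By \eqref{eq:trace0} and \eqref{eq:BV}, along a subsequence,
\begin{equation}\label{eq:trace}
v_n((1\pm t_n\ell)e^{i\theta})\to y_\pm\quad\text{for a.e.\ }\theta.
\end{equation}

\emph{Step 3. The lower bound.} On $\{|t|\le t_n\}$, regard
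\[
U_n=u_n/\eps,\qquad\xi_n=\ell\,\nabla u_n/\eps,\qquad b_n=\ell\,\nabla\psi_n/\psi_n
\]
as functions of $(t,\theta)$. Then $\partial_tU_n=\xi_n\cdot\mathbf e$ and
$b_n-(\phi'/\phi)\mathbf e\to0$ uniformly. Moreover,
\begin{equation}\label{eq:T}
\int_{\{|t|\le t_n\}}D_n\,dx=(1+o(1))\,\eps^p\ell^{1-p}\int_0^{2\pi}T_n(\theta)\,d\theta,
\qquad T_n=\int_{-t_n}^{t_n}D(\xi_n,U_nb_n)\,dt.
\end{equation}
For a.e.\ $\theta$, all $U_n(\cdot,\theta)$ are absolutely continuous, and
$U_n(\pm t_n,\theta)\to\nu a_\pm y_\pm$ by \eqref{eq:trace}. Fix such a $\theta$ and
consider any subsequence along which $T_n(\theta)$ is bounded. By
\eqref{eq:Dbounds}, $|\xi_n|\le CU_n+CD(\xi_n,U_nb_n)^{1/p}$. Gronwall's lemma then
shows that $U_n(\cdot,\theta)$ is bounded in $L^\infty$ and $\xi_n(\cdot,\theta)$ is
bounded in $L^p$. So replacing $b_n$ by $(\phi'/\phi)\mathbf e$ changes
$T_n(\theta)$ by $o(1)$, and we get
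\begin{equation}\label{eq:ray}
T_n(\theta)\ge\int_{-t_n}^{t_n}|\partial_tU_n|^p\,dt
-A(\phi')\Bigl[\frac{U_n^p}{\phi^{p-1}}\Bigr]_{-t_n}^{t_n}+o(1)
\ge2^{1-p}\nu^ph(y)+o(1).
\end{equation}
In the last step we used Jensen's inequality and $\phi'=\nu(a_+-a_-)/2$. Thus
$\liminf T_n\ge2^{1-p}\nu^ph(y)$ a.e., and Fatou's lemma gives
$\liminf H_{\lambda_n}(u_n)/\kappa_n\ge h(y)$. Since
$G_\beta(u)=\kappa(g_-y_-^q-g_+y_+^q)$, condition (a) follows.

\emph{Step 4. Condition {\rm(b)}.} Given $y$, define $v_n(t)=y_\pm$ for
$\pm t\ge t_n$, and extend $v_n$ continuously so that $v_n\phi$ is affine on
$[-t_n,t_n]$. Put $u_n=v_n\psi_n$. Then $D_n=0$ for $|t|>t_n$. For $|t|\le t_n$ we
have $U_n=v_n\phi+o(1)$ and $\xi_n=(v_n\phi)'\mathbf e+o(1)$ uniformly. Hence both
inequalities in \eqref{eq:ray} are equalities up to $o(1)$, uniformly in $\theta$.
By \eqref{eq:T}, $H_{\lambda_n}(u_n)/\kappa_n\to h(y)$. Furthermore,
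$u_n+|\nabla u_n|\le C\eps/\ell$ on $\{|t|\le t_n\}$, so Lemma \ref{lem:ground} (i)
gives $u_n\to y_-\psi^-+y_+\psi^+$ in $W^{1,p}(\R^2)$. This proves (b).

\emph{Step 5. Conclusion.} Consider the continuous map
\[
\Pi(u)=\Bigl(\frac{\|u\|_{L^q(\{r<1\})}}{\|\psi^-\|_q},\
\frac{\|u\|_{L^q(\{r>1\})}}{\|\psi^+\|_q}\Bigr),\qquad u\in X.
\]
If $V$ is a well of $P$, then $\Pi^{-1}(V)$ is a well of $\mathcal E$, because its
boundary lies in $\Pi^{-1}(\partial V)$. By Lemma \ref{lem:stable}, $\mathcal E_n$
has $k$ disjoint wells for large $n$. With $\tau_n^{p-q}=\kappa/\kappa_n$ we have
\[
E^{\Omega_n}_{\lambda_n,\beta}(\tau_nu)=\kappa\tau_n^q\,\mathcal E_n(u),
\]
so $E^{\Omega_n}_{\lambda_n,\beta}$ has $k$ disjoint wells too. Finally,
$G_\beta(\psi_n)\to\kappa(g_--g_+)$. If $g_-<g_+$, then $\beta>\beta_*(\Omega_n)$
for large $n$. We take $\omega=\Omega_n$.\qed

\section{Multiplicity. The proofs of Theorems \ref{thm:main} and
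\ref{thm:many}}\label{sec:mult}

We prove both theorems at once. Lemma \ref{lem:model} and Proposition
\ref{prop:real} give a planar domain $\omega$ and $\beta>0$ with one of the
following properties:
\begin{enumerate}[label={\rm(\Alph*)}]
\item $\beta>\beta_*(\omega)$ and $E^\omega_{\lambda(\omega),\beta}$ has a well
$\mathcal U_1$;
\item $E^\omega_{\lambda(\omega),\beta}$ has two disjoint wells
$\mathcal U_1,\mathcal U_2$.
\end{enumerate}
Under the assumptions of Theorem \ref{thm:main}, we have (A).

\emph{Step 1. For some $\alpha\in(0,\lambda(\omega))$, the functional $\E^\omega$
has two disjoint wells.} By Lemmas \ref{lem:stable} and \ref{lem:wells}, the wells
above persist for $\alpha$ close to $\lambda(\omega)$. This settles the case (B). In
the case (A), let $\mathcal U_1\subset\{\|u\|_q<R_1\}$. For
$\alpha<\lambda(\omega)$ and $\|u\|_q\le R_1$ we have
$\E^\omega(u)\ge-\beta R_1^q/q$. On the other hand, $G_\beta(\varphi_p)<0$, so
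$\min_{\tau>0}\E^\omega(\tau\varphi_p)\to-\infty$ as
$\alpha\nearrow\lambda(\omega)$. Fix $\alpha$ so close to $\lambda(\omega)$ that
$\mathcal U_1$ is still a well and this minimum is less than $-\beta R_1^q/q$. Since
$\E^\omega$ is coercive, $\mathcal U_2=\{R_1<\|u\|_q<R_2\}$ is a well for large
$R_2$.

\emph{Step 2. Several copies.} We use a dumbbell construction in the spirit of
Dancer \cite{Da}. Let $\omega_0$ be the union of $k$ translates of $\omega$ lying in
disjoint closed discs. For $(i_1,\dots,i_k)\in\{1,2\}^k$, consider the set of all
$u\in X$ such that $\|u\|_{L^q(\R^2\setminus\omega_0)}<1$ and, for each $j$, the
restriction of $u$ to the $j$-th copy, translated back, belongs to
$\mathcal U_{i_j}$. The energy is the sum of the energies of these restrictions.
Hence we obtain $2^k$ disjoint wells of $\E^{\omega_0}$. The set with
$i_1=\dots=i_k=1$ is also a well of $E^{\omega_0}_{\lambda(\omega),\beta}$. Joining
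the copies by thin channels, we get smooth domains $\omega_n\supset\omega_0$,
contained in a fixed disc, with $|\omega_n\setminus\omega_0|\to0$.

\emph{Step 3. Passage to $\R^N$.} Put $\mathcal O_n=\omega_n$ if $N=2$, and
\[
\mathcal O_n=\{(x_1,x')\in\R\times\R^{N-1}:\ (x_1,|x'|-n)\in\omega_n\}
\quad\text{if }N\ge3.
\]
For large $n$, this is a smooth bounded domain. Let
$\mu_n(z_1,z_2)=(1+z_2/n)^{N-2}$. If $N\ge3$, the $O(N-1)$-invariant functions in
$\W(\mathcal O_n)$ are identified with their profiles in $\W(\omega_n)$, and their
energy is a constant multiple of $\E^{\omega_n,\mu_n}$. Averaging test functions
over $O(N-1)$, we see that critical points of the latter functional solve
\eqref{eq:D} in $\mathcal O_n$. By Lemma \ref{lem:wells} (i) and Remark
\ref{rem:reg}, for every $N\ge2$, disjoint wells of $\E^{\omega_n,\mu_n}$ yield
distinct positive solutions in $\mathcal O_n$.

The first eigenfunction of $\mathcal O_n$ is invariant, and $\mu_n\to1$ uniformly.
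We argue as in Step 3 of Lemma \ref{lem:ground} and find that
$\lambda(\mathcal O_n)\to\lambda(\omega)$. Moreover, every subsequence of the
normalized profiles has a further subsequence converging in $W^{1,p}(\R^2)$ to a
minimizer of the $p$-Rayleigh quotient on $\omega_0$. Such a minimizer is a linear
combination of translates of the first eigenfunction of $\omega$, so its
$q$-Rayleigh quotient equals $\beta_*(\omega)$. Thus
$\beta_*(\mathcal O_n)\to\beta_*(\omega)$.

\emph{Step 4. Conclusion.} Take $\Omega=\mathcal O_n$ with $n$ large. Then
$\alpha<\lambda(\Omega)$, and $\E^{\omega_n,\mu_n}$ has $2^k$ disjoint wells by
Lemmas \ref{lem:stable} and \ref{lem:wells} (ii). By the same lemmas, these wells
persist in a neighbourhood of $(\alpha,\beta)$. This proves Theorem \ref{thm:many}.

In the case (A), for large $n$ we also have $\beta>\beta_*(\Omega)$, and
$E^{\omega_n,\mu_n}_{\lambda(\Omega),\beta}$ has a well. Hence
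$\beta_*<\beta\le\beta_{ps}$ in $\Omega$. The neighbourhood above therefore meets
$(0,\lambda_1(p))\times(\beta_*,\beta_{ps})$, which proves Theorem
\ref{thm:main}.\qed

\appendix
\section{Two adjacent chambers}\label{sec:app}

\begin{lemma}\label{lem:chambers}
There are a disc or annulus $\omega^-\subset\R^2$, centred at the origin and of
outer radius $1$, and a number $R>1$ satisfying \eqref{eq:chambers}.
\end{lemma}

\begin{proof}
Choose $L$ with $\lambda((-L,L))=p-1$. Let $w>0$ be the first eigenfunction of this
interval, and let $\bar\beta=\beta_*((-L,L))$. Let $A_0$ be the disc $\{r<R_0\}$
with $\lambda(A_0)=p-1$. We first show that
\begin{equation}\label{eq:disc}
\beta_*(A_0)>\bar\beta.
\end{equation}
The function $s=-w'/w$ satisfies $s'=s^2+s^{2-p}$ and maps $(0,L)$ increasingly
onto $(0,\infty)$. Define $\Phi$ on $(0,\infty)$ by
\[
w(t)^q\,\Phi(s(t))=\int_0^tw^q(\bar\beta-s^q)\,d\tau.
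\]
The integrand changes sign once, from plus to minus, and has zero integral over
$(0,L)$. Hence $\Phi>0$. The function $w^q(\Phi(s)-s^{q-1})$ vanishes at $0$ and $L$,
and its derivative $w^q(\bar\beta-(q-1)s^{q-p})$ changes sign once, from minus to
plus. Thus
\begin{equation}\label{eq:Phi}
0<\Phi(s)<s^{q-1},\qquad(s^2+s^{2-p})\Phi'-qs\Phi=\bar\beta-s^q.
\end{equation}
Put $\Theta=(p-1)\Phi-s\Phi'$. It follows from \eqref{eq:Phi} that $\Theta(0+)=0$
and
\[
\bigl((1+s^p)^{1-q/p}\,\Theta\bigr)'
=s^{p-1}(1+s^p)^{-q/p}\bigl(qs^{q-1}+p(p-1-q)\Phi\bigr).
\]
The last factor is affine in $\Phi$. It is positive for $\Phi=0$, and it equals
$(p-1)(p-q)s^{q-1}>0$ for $\Phi=s^{q-1}$. Therefore, $\Theta>0$.

Let $\varphi$ be the first eigenfunction of $A_0$ and $b=-\varphi'/\varphi$. By
\eqref{eq:riccati}, $b'=b^2+b^{2-p}-b/((p-1)r)$, and hence
\[
\bigl(r\varphi^q\Phi(b)\bigr)'=r\varphi^q(\bar\beta-b^q)+\frac{\varphi^q\,\Theta(b)}{p-1}.
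\]
The function $r\varphi^q\Phi(b)$ vanishes at $0$ and $R_0$ by \eqref{eq:Phi}.
Integration over $(0,R_0)$ gives \eqref{eq:disc}.

Now choose $R_0<R_1<\dots$ so that the annuli $A_j=\{R_{j-1}<r<R_j\}$ satisfy
$\lambda(A_j)=p-1$. Their widths are at most $2R_0$ by domain monotonicity. We have
$R_j\to\infty$, since otherwise $|A_j|\to0$ and $\lambda(A_j)\to\infty$. The first
eigenfunctions of $A_j$ are radial, and the weight $r/R_j$ in their Rayleigh
quotients tends to $1$ uniformly. Consequently, $R_j-R_{j-1}\to2L$, and the
normalized profiles, transferred affinely to $(-L,L)$, form a minimizing sequence
for $\lambda((-L,L))$. They converge in $W^{1,p}$ to a multiple of $w$, so that
$\beta_*(A_j)\to\bar\beta$. By \eqref{eq:disc}, there is $j\ge0$ with
$\beta_*(A_j)>\beta_*(A_{j+1})$. Dilating these two domains by $1/R_j$ completes the
proof.
\end{proof}

\end{document}
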